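\documentclass[a4paper, twoside, notitlepage, 12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\title[The good component and the trace form]{The good component of the Hilbert scheme and the trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Sgot}{\mathfrak{S}}
\newcommand{\CalD}{\mathscr{D}}
\newcommand{\CalI}{\mathscr{I}}
\newcommand{\CalJ}{\mathscr{J}}
\newcommand{\CalO}{\mathscr{O}}
\newcommand{\Hilb}{\mathrm{Hilb}^n_{X/S}}
\newcommand{\Gam}{\Gamma^n_{X/S}}
\newcommand{\good}{\mathrm{G}^n_{X/S}}
\newcommand{\n}{\mathrm{n}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
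\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
Ekedahl and Skjelnes proved that, for any separated morphism $X\to S$ of
algebraic spaces, the good component of the Hilbert scheme of $n$ points is the
blow-up of the $n$'th divided power product of $X$ along the ideal of norms. We
give a short proof in the same generality. The family over the blow-up is
obtained by dividing out the radical of a trace form, and its properties follow
from Cramer's rule and two identities for Gram determinants.
\end{abstract}

\maketitle

The good component of the Hilbert scheme $\Hilb$ is the schematic closure of the
locus of $n$ distinct points. For the complex affine plane it is the whole
Hilbert scheme, and Haiman (\cite{haiman}) showed that it is a blow-up of the
symmetric product. Ekedahl and Skjelnes (\cite{ES}) found the general form of
this result. For every separated morphism $X\to S$ of algebraic spaces the good
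component is the blow-up of the divided power product $\Gam$ along an explicit
ideal, the ideal of norms, and when $X\to S$ is flat the space being blown up is
the symmetric product. There is no finiteness hypothesis and no condition on the
characteristic. Our aim is to give a simpler proof of this theorem.

The problem is to turn the family of zero-cycles over the blow-up into a flat
family of subschemes. In \cite{ES} this is done first away from the diagonals. A
comparison with the quotient of $X^n_S$ by the symmetric group gives an \'etale
family there. That family is shown to be universal, and its multiplication table
is computed and extended to the blow-up by density. The ideal is then patched by
means of completions and Noetherian approximation. Rydh and Skjelnes (\cite{RS})
later gave a second construction, over the symmetric product, in which the family
is built from $\Sgot_{n-1}$-invariant tensors. They too establish the universal
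\'etale family first and pass to the blow-up afterwards.

We write down the family in one step. A cycle of degree $n$ on an algebra $C$ has
a trace, which for an actual sum of points sends a function to the sum of its
values. The radical $K$ of the associated bilinear form is an ideal, so $C/K$ is
an algebra and there is no multiplication to construct. The Gram determinants of
size $n+1$ of this form vanish, and those of size $n$ generate the ideal of
norms. When that ideal is invertible, Cramer's rule shows that $C/K$ is locally
free of rank $n$, and one more determinant shows that its cycle is the one we
started with. This is Proposition (\ref{key}), and the theorem is a formal
consequence of it. The locus of distinct points needs no separate treatment.
Moreover the construction depends only on a subscheme carrying the cycle, and not
on the ambient space, so it applies directly to algebraic spaces.

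We use the basic properties of divided powers, the universal property of
blowing up, and the existence and description of the two spaces that occur in the
statement. For the last we quote Rydh (\cite{rydh_cycles}, \cite{rydh_hilb}), on
whose space of cycles the general theorem of \cite{ES} also rests. We make no
claim to simplify those foundations. No result of \cite{ES} or \cite{RS} is
assumed.

The determinant identities are proved in Section 1, and the family is constructed
in Section 2. Section 3 recalls the global objects, and Section 4 deduces the
theorem.

\subsection{Acknowledgments}
Several ingredients are borrowed. The ideal of norms, its expression by traces,
its factorisation in the tensor power and its relation to the discriminant come
from \cite[\S\S 2--4]{ES}, and the quotients of determinants that serve as
coordinates are those of \cite[\S 6]{ES}. Lemma (\ref{identities})(3) is a form
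of the linearity of the alternator over symmetric tensors in \cite[\S 1]{RS}, and
the view of the good component as universal for generically \'etale families is
from that paper. Dividing by the kernel of a trace is a standard device in the
theory of pseudocharacters (\cite{taylor}, \cite{rouquier}), with a counterpart
for norms in \cite{rydh_cycles} and \cite{chenevier}. That an invertible ideal of
minors yields a locally free module is familiar from flattening
(\cite[I, \S 5.4]{RG}). Our contribution is to observe that the radical of the
trace form already defines the required family and recovers the whole cycle.

\section{Divided powers and traces}

This section fixes notation and contains the only computation with divided powers
that we need. Rings and algebras are commutative, and $n$ is a fixed positive
integer.

\subsection{Divided powers}\label{divided}
The facts in this paragraph and the next are due to Roby (\cite{roby1},
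\cite{roby2}). Let $C$ be a $B$-algebra. We write $*$ for the product of the
graded divided power algebra $\bigoplus_k\Gamma^k_BC$ of the $B$-module $C$. The
module $\Gamma^n_BC$ is functorial in $C$ and commutes with base change $B\to
B'$. For $f_1,\ldots,f_r\in C$ and variables $t_1,\ldots,t_r$ we have
\begin{equation}\label{expand}
\gamma^n(t_1f_1+\cdots+t_rf_r)=\sum_{a_1+\cdots+a_r=n}
t_1^{a_1}\cdots t_r^{a_r}\,\gamma^{a_1}(f_1)*\cdots*\gamma^{a_r}(f_r),
\end{equation}
and the coefficients of these polynomials span $\Gamma^n_BC$. The component
$\Gamma^n_BC$ also has a $B$-algebra structure of its own, written by
juxtaposition, with $\gamma^n(f)\gamma^n(g)=\gamma^n(fg)$. This structure is
again functorial and compatible with base change.

\subsection{Norms}\label{norms}
A norm of degree $n$ from $C$ to a $B$-algebra $R$ is a collection of maps
$C\otimes_BB'\to R\otimes_BB'$, natural in the $B$-algebra $B'$, that are
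multiplicative, unital and homogeneous of degree $n$. Composition with $\gamma^n$
identifies the $B$-algebra homomorphisms $\Gamma^n_BC\to R$ with such norms. We
use two examples. The norm $f\mapsto f^{\otimes n}$ gives
$$\iota\colon\Gamma^n_BC\to C^{\otimes_Bn},$$
which is injective when $C$ is a free $B$-module (\cite[Prop.~IV.5]{roby1}). If
$E$ is a $B$-algebra that is locally free of rank $n$, the determinant of
multiplication gives
$$\sigma_E\colon\Gamma^n_BE\to B.$$

\begin{defn}
The \emph{trace} is the $B$-linear map $\tau\colon C\to\Gamma^n_BC$ given by
$\tau(f)=\gamma^1(f)*\gamma^{n-1}(1)$. Thus $\tau(f)$ is the coefficient of $t$
in $\gamma^n(1+tf)$. For $n$-tuples $x,y$ in $C$ we put, as in \cite{ES},
$$\delta(x,y)=\sum_{\pi\in\Sgot_n}\sgn(\pi)\,
\gamma^1(x_1y_{\pi(1)})*\cdots*\gamma^1(x_ny_{\pi(n)}).$$
These elements generate the \emph{ideal of norms} $I_C\subseteq\Gamma^n_BC$.
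\end{defn}

\begin{lem}\label{identities}
The following identities hold in the ring $\Gamma^n_BC$.
\begin{enumerate}
\item For $n$-tuples $x,y$ we have $\det(\tau(x_iy_j))=\delta(x,y)$.
\item For $(n+1)$-tuples $x,y$ we have $\det(\tau(x_iy_j))=0$.
\item For $n$-tuples $x,y$ and $f\in C$ we have
$\delta(fx,y)=\gamma^n(f)\delta(x,y)$, where $fx=(fx_1,\ldots,fx_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $C$ as a quotient of a polynomial algebra over $B$ and lift the elements
involved. By functoriality we may assume that $C$ is that polynomial algebra.
Then $\iota$ is injective, and we may compute in $C^{\otimes_Bn}$.

Let $f^{[k]}$ be the tensor with $f$ in place $k$ and $1$ elsewhere. For an
$m$-tuple $x$ let $V(x)$ be the $m\times n$ matrix $(x_i^{[k]})$. The coefficient
of $t$ in $(1+tf)^{\otimes n}$ is $\iota\tau(f)=\sum_kf^{[k]}$, and therefore
$$\big(\iota\tau(x_iy_j)\big)=V(x)V(y)^{\mathrm T}.$$
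For $m=n+1$ we get (2) by appending a zero column to $V(x)$ and to $V(y)$.

Now let $m=n$. By (\ref{expand}) the image of
$\gamma^1(f_1)*\cdots*\gamma^1(f_n)$ is the coefficient of $t_1\cdots t_n$ in
$(\sum t_if_i)^{\otimes n}$, which is
$\sum_{\rho\in\Sgot_n}\prod_if_i^{[\rho(i)]}$. Hence
$$\iota\delta(x,y)=\sum_{\rho}\Big(\prod_ix_i^{[\rho(i)]}\Big)
\Big(\sum_{\pi}\sgn(\pi)\prod_iy_{\pi(i)}^{[\rho(i)]}\Big)
=\det V(x)\det V(y),$$
since the sum over $\pi$ equals $\sgn(\rho)\det V(y)$. This proves (1). Replacing
$x$ by $fx$ multiplies column $k$ of $V(x)$ by $f^{[k]}$. It therefore multiplies
$\det V(x)$ by $f^{\otimes n}$, which proves (3).
\end{proof}

\section{The radical of the trace form}

Here we show that a cycle whose ideal of norms is invertible comes from a unique
flat family.

\subsection{Cycles}
A \emph{cycle} on a $B$-algebra $C$ is a $B$-algebra homomorphism
$\alpha\colon\Gamma^n_BC\to B$. Its \emph{trace form} is the symmetric
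$B$-bilinear form $\langle f,g\rangle=\alpha(\tau(fg))$ on $C$. Since $\langle
fh,g\rangle=\langle f,hg\rangle$, the radical
$$K(\alpha)=\{f\in C\mid\langle f,g\rangle=0\text{ for all }g\in C\}$$
is an ideal of $C$. By Lemma (\ref{identities})(1) the elements
$$\delta_\alpha(x,y):=\alpha(\delta(x,y))=\det(\langle x_i,y_j\rangle)$$
are the Gram determinants of size $n$. They generate the ideal
$I(\alpha):=\alpha(I_C)$ of $B$. A cycle $\beta$ on a quotient algebra $E$ of $C$
\emph{induces} a cycle on $C$, by composition with $\Gamma^n_BC\to\Gamma^n_BE$.

\begin{lem}\label{formal}
Let $\alpha$ be a cycle on $C$.
\begin{enumerate}
\item For a $B$-algebra $B'$ we have $I(\alpha\otimes_BB')=I(\alpha)B'$.
\item If $\alpha$ is induced by a cycle $\beta$ on a quotient $E$, then
$\delta_\alpha$ and $\delta_\beta$ have the same set of values, and
$C/K(\alpha)=E/K(\beta)$.
\item If $E$ is locally free of rank $n$ over $B$, then $I(\sigma_E)$ is the
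discriminant ideal of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) holds because $\delta$ is linear in each of its $2n$ arguments. In
(2) the trace form of $\alpha$ is the pull-back of that of $\beta$ along the
surjection $C\to E$, and both claims follow. In (3) the element
$\sigma_E(\tau(f))$ is the coefficient of $t$ in $\det(1+tf)$, that is, the usual
trace $\Tr(f)$. So wherever $E$ has a basis $e$, the ideal $I(\sigma_E)$ is
generated by the discriminant $\det(\Tr(e_ie_j))$.
\end{proof}

\begin{prop}\label{key}
Let $\alpha$ be a cycle on a $B$-algebra $C$. Assume that $I(\alpha)$ is
generated by a non-zero-divisor of the form $d=\delta_\alpha(x,y)$. Then
$E=C/K(\alpha)$ is a free $B$-module with basis $x_1,\ldots,x_n$, and $\sigma_E$
induces $\alpha$. Moreover $E$ is the only quotient algebra of $C$, locally free
of rank $n$, with the latter property.
\end{prop}

\begin{proof}
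Put $K=K(\alpha)$ and $M=(\langle x_i,y_j\rangle)$, so that $\det M=d$. If $\sum
b_ix_i\in K$, then the row vector $b$ satisfies $bM=0$. Multiplying by the
adjugate $\adj(M)$ gives $db=0$, so $b=0$. Thus the $x_i$ are linearly
independent in $E$.

Let $f\in C$, and let $v$ be the row vector $(\langle f,y_j\rangle)_j$. By
Cramer's rule the $i$'th entry of $v\adj(M)$ is $\delta_\alpha(x',y)$, where $x'$
is $x$ with $x_i$ replaced by $f$. These entries lie in $I(\alpha)=dB$, so
$v\adj(M)=db$ for some $b\in B^n$. Multiplying by $M$ and cancelling $d$ we get
$v=bM$. In other words $g=f-\sum b_ix_i$ is orthogonal to $y_1,\ldots,y_n$. For
any $h\in C$, Lemma (\ref{identities})(2) applied to the tuples $(x,g)$ and
$(y,h)$ now gives
$$0=\det\begin{pmatrix}M&(\langle x_i,h\rangle)_i\\0&\langle g,h\rangle
\end{pmatrix}=d\,\langle g,h\rangle.$$
Hence $g\in K$, and the $x_i$ span $E$.

Next let $P$ be the matrix of multiplication by $f$ on $E$, so that
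$fx_i\equiv\sum_jP_{ij}x_j$ modulo $K$. Then $(\langle fx_i,y_j\rangle)=PM$, and
Lemma (\ref{identities})(3) gives
$$d\det P=\delta_\alpha(fx,y)=d\,\alpha(\gamma^n(f)).$$
Thus $\alpha(\gamma^n(f))=\det P$. The same computation is valid over
$B[t]=B[t_1,\ldots,t_r]$, because $x$ is a basis of $C[t]/K[t]$, the ideal $K[t]$
is orthogonal to $C[t]$, and $d$ remains a non-zero-divisor. Taking $f=\sum
t_if_i$ and comparing coefficients in (\ref{expand}), we see that $\alpha$ agrees
with the cycle induced by $\sigma_E$ on a spanning set of $\Gamma^n_BC$. So the
two are equal.

Finally let $E'$ be a quotient of $C$, locally free of rank $n$, such that
$\sigma_{E'}$ induces $\alpha$. By Lemma (\ref{formal})(2) the map $C\to E$
factors through $E'$. A surjection between locally free modules of rank $n$ is
bijective, so $E'=E$.
\end{proof}

\section{The space of cycles and the norm map}

From now on $X\to S$ is a separated morphism of algebraic spaces. We recall the
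objects that appear in the theorem.

\subsection{Two functors}
Let $T=\Spec(B)$ be an affine scheme over $S$, and put $X_T=X\times_ST$. The set
$\Hilb(T)$ consists of the closed subspaces $\Spec(E)\subseteq X_T$ with $E$
locally free of rank $n$ over $B$.

The set $\Gam(T)$ consists of equivalence classes of pairs $(Z,\alpha)$, where
$Z=\Spec(C)$ is a closed subspace of $X_T$ that is integral over $T$, and
$\alpha$ is a cycle on $C$. Two pairs are equivalent when both are induced by one
cycle on a common closed subspace (\cite[\S 3.1]{rydh_cycles}). Both sets are
functorial in $T$ by base change.

\begin{thm}[Rydh]\label{rydh}
The functors $\Hilb$ and $\Gam$ are represented by algebraic spaces. The space
$\Gam$ has the following descriptions.
\begin{enumerate}
\item If $X=\Spec(F)$ and $S=\Spec(A)$, then $\Gam=\Spec(\Gamma^n_AF)$. A pair
$(\Spec(C),\alpha)$ corresponds to the composite $\Gamma^n_AF\to\Gamma^n_BC\to
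B$.
\item Let $U\to X$ be an \'etale cover, with $U$ and $S$ affine. The classes of
those pairs $(Z,\alpha)$ on $U$ for which $Z\to X_T$ is a closed immersion form
an open subspace $\Omega\subseteq\Gamma^n_{U/S}$. It is the image of the locus
where $U^n_S\to X^n_S$ preserves stabilisers in $\Sgot_n$. Regarding $Z$ as a
subspace of $X_T$ defines an \'etale cover $\Omega\to\Gam$.
\item If $X\to S$ is flat, then $\Gam$ is the geometric quotient $X^n_S/\Sgot_n$.
\end{enumerate}
\end{thm}

Representability, which is \'etale local on $S$, is \cite[Thm.~4.1]{rydh_hilb}
and \cite[Thm.~3.4.1]{rydh_cycles}. For (1) see \cite[\S 3.1]{rydh_cycles}, for
(2) see \cite[\S 3.3 and Prop.~4.2.4]{rydh_cycles}, and for (3) see
\cite[Cor.~4.2.5]{rydh_cycles}. We need (1) and (2) only to check that our ideal
sheaf is the one in \cite{ES}.

\subsection{The ideal sheaf of norms}\label{sheaf}
By Lemma (\ref{formal}) the ideal $I(\alpha)\subseteq B$ depends only on the
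class of $(Z,\alpha)$, and it commutes with base change. Letting $T$ run through
the affine schemes \'etale over $\Gam$, we obtain a quasi-coherent ideal sheaf
$\CalI_X$ on $\Gam$. For an arbitrary morphism $\Spec(B)\to\Gam$, represented by
$(Z,\alpha)$, the inverse image ideal of $\CalI_X$ is $I(\alpha)$. Indeed this
can be checked \'etale locally, where the morphism factors through one of those
affine schemes. We let $\Delta_X\subseteq\Gam$ be the closed subspace defined by
$\CalI_X$.

This is the centre of the blow-up in \cite{ES}. In the situation of Theorem
(\ref{rydh})(1) the image of $F$ spans $C$ over $B$, so $I_F$ extends to
$I(\alpha)$, and $\CalI_X$ is the sheaf associated to $I_F$. Furthermore
$I(\alpha)$ does not involve the embedding of $Z$. Hence in the situation of
Theorem (\ref{rydh})(2) the ideal $\CalI_X$ pulls back to $\CalI_U|_\Omega$. For
the same reason $\CalI_X$ is compatible with change of the base $S$ and with
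passing to open subspaces of $X$. These are the properties by which the ideal
sheaf of norms is defined in \cite[\S 7]{ES}, where $\Omega$ is written
$\Omega''_{U\to X}$.

\subsection{The norm map}
Sending a family $W=\Spec(E)$ to the class of $(W,\sigma_E)$ defines the
Grothendieck--Deligne norm map (cf.\ \cite[6.3]{deligne})
$$\n_X\colon\Hilb\to\Gam.$$
Let $\CalD$ be the discriminant ideal of the universal family over $\Hilb$. By
(\ref{sheaf}) and Lemma (\ref{formal})(3) we have
\begin{equation}\label{pullback}
\n_X^{-1}\CalI_X\cdot\CalO_{\Hilb}=\CalD.
\end{equation}

\section{The good component}

It remains to compare two universal properties.

\subsection{Blowing up}
Let $\CalJ$ be a quasi-coherent ideal on an algebraic space $Y$. We say that a
morphism $T\to Y$ \emph{makes $\CalJ$ invertible} if $\CalJ\CalO_T$ is \'etale
locally generated by a non-zero-divisor. The blow-up of $Y$ along $\CalJ$ is the
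final object among the $Y$-spaces that make $\CalJ$ invertible
(\cite[Tag 085U]{stacks}). The ideal need not be of finite type.

\begin{defn}
The universal family is \'etale precisely over the complement of the closed
subspace defined by $\CalD$. The \emph{good component} $\good\subseteq\Hilb$ is
the schematic closure of this open subspace.
\end{defn}

\begin{lem}\label{closure}
The inclusion $\good\subseteq\Hilb$ makes $\CalD$ invertible, and every morphism
to $\Hilb$ that makes $\CalD$ invertible factors uniquely through $\good$.
\end{lem}

\begin{proof}
As $\CalD$ is locally principal, the inclusion of the open subspace is affine,
and its schematic closure can be computed \'etale locally. On a chart $\Spec(R)$
where $\CalD=(d)$, the closure is $\Spec(R/N)$, where $N$ consists of the
elements killed by a power of $d$. Now $d$ is a non-zero-divisor in $R/N$, and a
ring homomorphism that takes $d$ to a non-zero-divisor kills $N$. The
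factorisation is unique because $\good$ is a subspace.
\end{proof}

\begin{prop}\label{lift}
Let $c\colon T\to\Gam$ be a morphism of algebraic spaces that makes $\CalI_X$
invertible. Then $c$ has a unique lifting along $\n_X$ to $\Hilb$.
\end{prop}

\begin{proof}
Call $T$ \emph{small} if it is affine and $c$ has a representative
$(\Spec(C),\alpha)$ satisfying the hypothesis of Proposition (\ref{key}). Assume
first that $T$ is small. By Lemma (\ref{formal})(2) every representative then
satisfies that hypothesis, and all of them give the same closed subspace
$$W=\Spec(C/K(\alpha))\subseteq X_T.$$
By Proposition (\ref{key}) we have $W\in\Hilb(T)$ and $\n_X(W)=c$. If
$W'=\Spec(E')$ is any lifting, we may use $(W',\sigma_{E'})$ as the
representative, and the uniqueness in Proposition (\ref{key}) gives $W=W'$.

In general $T$ has an \'etale cover by small schemes. Indeed, \'etale locally
$T=\Spec(B)$ and $I(\alpha)=eB$ with $e$ a non-zero-divisor. Write
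$\delta_\alpha(x,y)=eu_{x,y}$. The elements $u_{x,y}$ generate the unit ideal,
and each $\Spec(B[u_{x,y}^{-1}])$ is small. This proves uniqueness for every $T$
as in the statement. The hypothesis on $c$ passes to spaces \'etale over $T$, so
the liftings over the members $T_i$ of a small cover agree on $T_i\times_TT_j$.
They therefore glue to a lifting over $T$.
\end{proof}

\begin{thm}[Ekedahl--Skjelnes]\label{main}
For every separated morphism $X\to S$ of algebraic spaces, the norm map
identifies the good component $\good$ with the blow-up of $\Gam$ along
$\Delta_X$. When $X\to S$ is flat, $\good$ is thus the blow-up of the geometric
quotient $X^n_S/\Sgot_n$ along $\Delta_X$.
\end{thm}

\begin{proof}
By (\ref{pullback}) and Lemma (\ref{closure}) the morphism $\good\to\Gam$ makes
$\CalI_X$ invertible. Let $T\to\Gam$ be any morphism with this property. By
Proposition (\ref{lift}) it lifts uniquely to $\Hilb$. The lifting makes $\CalD$
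invertible by (\ref{pullback}), so by Lemma (\ref{closure}) it factors uniquely
through $\good$. Hence $\good\to\Gam$ has the universal property of the blow-up.
The flat case follows from Theorem (\ref{rydh})(3).
\end{proof}

\begin{rem}
When $X=\Spec(F)$ and $S=\Spec(A)$ the results of \cite{rydh_cycles} are not
needed. A $B$-valued point of $\Spec(\Gamma^n_AF)$ is a cycle on $C=F\otimes_AB$,
and the first paragraph of the proof of Proposition (\ref{lift}) reduces to
Proposition (\ref{key}) for this $C$.
\end{rem}

\begin{rem}
Every morphism to $\Gam\setminus\Delta_X$ makes $\CalI_X$ invertible. By
Proposition (\ref{lift}) and (\ref{pullback}) this open subspace therefore
represents the functor of \'etale families of rank $n$ in $X$. The description of
the locus of distinct points, with which the earlier proofs begin, is here a
by-product.
\end{rem}

\end{document}
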